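# Standard Model False Vacuum Inflation without an Upper Bound on the Higgs Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inflation in a second minimum of the Standard Model Higgs potential is thought to overproduce gravity waves at the measured Higgs mass, because the minimum must be shallow for Inflation to end, and this fixes its height. We show that shallowness is unnecessary in scalar-tensor gravity if the Higgs has a non-minimal coupling $\xi$. We first solve the shallow case in closed form and find $r\simeq18/\xi$, so that present data require $\xi\gtrsim530$. We then show that, whenever the flat-space Higgs potential is monotonic, the growth of the Planck mass removes the minimum classically, however deep it was initially. With a suitable stabilizing potential we prove that every flat, homogeneous, expanding solution below the inflationary plateau ends in the electroweak vacuum. In an explicit model $r$ is *inversely* proportional to the value predicted previously. The upper bound on the Higgs mass disappears, and the tuned line in the $m_t$–$m_H$ plane becomes an open region. For $m_H\simeq125$ GeV and $\xi\simeq440$ we obtain $n_S\simeq0.972$ and $r\simeq2\times10^{-4}$. Vacuum stability, $m_t\lesssim171.1$ GeV, is still required.

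---

Masina and Notari proposed that the energy density for Inflation is stored in a false minimum of the Standard Model (SM) Higgs potential [1,2]. Inflation ends either by tunneling, after a Brans-Dicke field has slowed down the expansion [1,3], or because a weakly coupled scalar erases the barrier [2]. Both mechanisms need a minimum very close to an inflection point. This ties the top mass $m_t$ to the Higgs mass $m_H$, and makes the tensor-to-scalar ratio $r$ an increasing function of $m_H$. Notari [4] found that $r$ is acceptable only for $m_H\lesssim124$ GeV. He also found that a non-minimal Higgs coupling $\xi={\cal O}(10)$ relaxes the bound, with the minimum still kept shallow.

The difficulty has grown since then. The hybrid version was found to be incompatible with the measured SM parameters [5]. A next-to-next-to-leading order (NNLO) calculation put the minimally coupled inflection point in $3\sigma$ tension with the bound on $r$ [6], and the scenario is regarded as ruled out in [7]. The false vacuum was reconsidered in [8], but without relating it to low-energy parameters. Cosmic microwave background data now give $r<0.034$ at 95% C.L. and $n_S=0.9682\pm0.0032$, or $n_S=0.9728\pm0.0029$ when DESI is added [9]. These values also exclude the small-field prediction $n_S\simeq1-3/\bar N\le0.95$ of the quartic Brans-Dicke coupling used in [1,4], where $\bar N$ is the number of efolds.

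In this paper we show that the class of theories considered in [4] contains models with no upper bound on $m_H$, no tunneling, and a spectrum in agreement with these data. The idea that a curvature coupling makes the barrier evolve in extended inflation is due to Laycock and Liddle [10]. For the Higgs, it was remarked in [1] that $\xi={\cal O}(1)$ could erase the barrier, and the analysis was left open. What we add is the exact condition for the SM barrier to disappear, a proof that the fields then reach our vacuum, and the resulting relation between $r$ and the SM parameters. The first two results are exact for the potentials specified. The spectrum is computed in slow roll, and the subsequent thermal history is an analytic estimate.

We set the present reduced Planck mass $M=2.435\times10^{18}$ GeV to one and consider

$$
S=\int d^4x\sqrt{-g}\left[\frac F2R-\frac12(\partial\phi)^2-\frac12(\partial\chi)^2-V(\chi)-U(f)\right],\qquad F=f(\phi)+\xi\chi^2 ,
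\tag{1}
$$

with $\xi>0$ and $f>0$. Here $\chi$ is the Higgs field, and the small potential $U$ stabilizes the Brans-Dicke field at $f=1$ after Inflation. We describe the monotonic function $f(\phi)$ by the Brans-Dicke parameter $\omega(f)\equiv f/f'^2$, where $f'=df/d\phi$. In the Einstein frame, $\bar g_{\mu\nu}=Fg_{\mu\nu}$, the field-space metric and the potential are

$$
d\sigma^2=\frac32\frac{dF^2}{F^2}+\frac{d\phi^2+d\chi^2}{F},\qquad \bar V=\frac{V+U}{F^2}.
\tag{2}
$$

As in [4], $V=\lambda(\chi)\chi^4/4$ is the SM effective potential in the Jordan frame. We neglect the electroweak scale, so that our vacuum is at $\chi=0$. The effective quartic coupling has a minimum $\lambda_0$ at a scale $\chi_*$, around which [11]

$$
\lambda=\lambda_0+b\,t^2,\qquad t\equiv\ln(\chi/\chi_*),\qquad b\simeq2\times10^{-5}.
\tag{3}
$$

The flat-space potential is monotonic for $\lambda_0>b/16$. At $\lambda_0=b/16$ it has an inflection point, at $t=-1/4$, of height

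$$
V_i=\frac{b\chi_*^4}{32e}\equiv\frac{3\pi^2}{2}A_S\,r_i .
\tag{4}
$$

Here $A_S=2.1\times10^{-9}$ is the scalar amplitude, and $r_i$ is the tensor-to-scalar ratio of the original scenario. For $m_H=125.09$ GeV the NNLO result is $\log_{10}(V_i^{1/4}/{\rm GeV})=16.77\pm0.11\pm0.05\pm0.08$, with errors from $\alpha_s$, $m_H$ and theory [6,7]. The central value gives $r_i\simeq11$ and $\chi_*^2\simeq1.22$, which we use in all examples. We also define

$$
F_0\equiv\xi\chi_*^2,\qquad \bar V_0\equiv\frac{\lambda_0}{4\xi^2},\qquad x\equiv\frac{\xi\chi^2}{f}.
\tag{5}
$$

Let us first find when a false vacuum exists at fixed $f$, neglecting $U$. Since $x=(F_0/f)e^{2t}$, eqs. (2) and (3) give

$$
\frac{\partial\bar V}{\partial t}=\frac{\chi^4\,[\lambda_0-b\,g(t)]}{F^2(1+x)},\qquad g\equiv-t^2-\frac{1+x}{2}\,t,\qquad
\frac{dg}{dt}=-(2+x)\left[t+\frac{1+x}{2(2+x)}\right].
\tag{6}
$$

The last bracket increases with $t$, so $g$ has a single maximum, at $t=-(1+x)/[2(2+x)]$. This lies between $-1/2$ and $-1/4$, where eq. (3) is accurate. A minimum and a barrier therefore exist if and only if $\lambda_0<\lambda_c\equiv b\max g$, where in parametric form

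$$
\lambda_c=\frac{b\,(1+x)^3}{4(2+x)^2},\qquad \frac{F_0}{f}=x\,e^{(1+x)/(2+x)} .
\tag{7}
$$

This is the closed form of a critical line obtained numerically, for constant $f$, in [11]. At the minimum, $\lambda=-b(1+x)t/2$ and $t$ is the larger root of $g=\lambda_0/b$. Since $g(0)=0$, the minimum has positive energy precisely when $\lambda_0>0$.

The shallow scenario of [4] corresponds to $\lambda_0\simeq\lambda_c$ at $f\simeq1$. There $\lambda=b(1+x)^2/[4(2+x)]$, so that $\bar V=b\chi^4/[16(2+x)]$. Comparing with eq. (4),

$$
r_{\rm shallow}=r_i\,\frac{2\,e^{-x/(2+x)}}{2+x}\;\simeq\;\frac{2r_i}{\xi\chi_*^2}\simeq\frac{18}{\xi},
\tag{8}
$$

where the approximations hold for $x\gg1$. The suppression is only linear in $\xi$, because keeping the minimum shallow forces $\lambda_0$ to grow with $\xi$. For $\xi=10$ one finds $r\simeq1.5$, and $r<0.034$ requires $\xi\gtrsim530$. Even if $V_i$ is lowered by three standard deviations, one needs $\xi\gtrsim55$.

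Eq. (7) also shows how to avoid this tuning. Both right-hand sides increase with $x$, so $\lambda_c$ decreases from infinity to $b/16$ as $f$ grows from zero to infinity. For $0<\lambda_0\le b/16$ the barrier is always present. For *every* $\lambda_0>b/16$ there is instead a false vacuum at small $f$, which disappears at a finite value $f_c$. For $f\ll f_c$ and $f\ll F_0$ it is deep, it lies at $\chi\simeq\chi_*$, and its height is $\bar V_0\propto\xi^{-2}$. This is the scaling familiar from Higgs inflation [12]. The vacuum energy itself pushes $f$ to larger values, since $\bar V\propto F^{-2}$.

The disappearance of the barrier does not yet guarantee a graceful exit. The fields may move too fast to follow the minimum, and $U$ may create new minima when it brings $f$ back to one. We therefore prove a statement that makes no adiabatic assumption and does not use eq. (3). Let $p(\chi)\equiv d\ln V/d\ln\chi$ and $U_f\equiv dU/df$. We take $\omega(f)>0$ and $U(f)$ smooth for $f>0$, and assume:

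- **(a)** $\lambda\ge\lambda_0>0$ and $p\ge p_0$ everywhere, for some $0<p_0<4$, and $p\ge4$ for $\chi\ge\chi_*$.
- **(b)** $U(1)=0$ and $U_f<0$ for $f<1$, while $U>0$ and $fU_f\ge4U$ for $f>1$.
- **(c)** $U_f<\frac12p_0x_0\bar V_0\,f$ for $1<f\le F_0/x_0$, where $x_0\equiv p_0/(8-2p_0)$.

For the running in eq. (3) the smallest value of $p$ is $4-\sqrt{b/\lambda_0}$, so (a) is just $\lambda_0>b/16$. Condition (c) can always be met by reducing the overall size of $U$.

*Under these assumptions, every expanding, spatially flat, homogeneous and isotropic solution whose Einstein-frame energy density is at some time smaller than $\bar V_0$ converges to $f=1$, $\chi=0$.*

We first show that $\bar V$ has no other stationary point. On the axis $\chi=0$ we have $\bar V=U/f^2$, which by (b) is stationary only at $f=1$. For $\chi\neq0$, the conditions $\partial_\chi\bar V=0$ and $\partial_f\bar V=0$ read

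$$
p\,V(1+x)=4x\,(V+U),\qquad fU_f\,(1+x)=2\,(V+U).
\tag{9}
$$

The second requires $U_f>0$, hence $f>1$. Combined with $fU_f\ge4U$, it gives $U\le V/(1+2x)$. The first then implies

$$
p\le\frac{8x}{1+2x}<4 .
\tag{10}
$$

By (a), this means $\chi<\chi_*$ and $x\ge x_0$, so that $f=\xi\chi^2/x<F_0/x_0$. On the other hand, the ratio of the two equations (9) is $pV=2xfU_f$. Inserting $V=\lambda x^2f^2/(4\xi^2)$,

$$
U_f=\frac{p\,x\,\lambda}{8\xi^2}\,f\ge\frac12\,p_0x_0\bar V_0\,f ,
\tag{11}
$$

which contradicts (c).

Next we show that the fields cannot run away. The Cauchy-Schwarz inequality gives $F^2\le(U+V)(f^2/U+\xi^2\chi^4/V)$. Together with $\bar V\ge V/F^2$, this yields

$$
\frac1{\bar V}\le\frac{f^2}{U}+\frac1{\bar V_0},\qquad \bar V\ge\bar V_0\left(1-\frac fF\right)^2 .
\tag{12}
$$

Suppose that $\bar V\le\rho_1<\bar V_0$. The first inequality bounds $U/f^2$, which by (b) diverges both as $f\to0$ and as $f\to\infty$. So $f$ is confined to a compact interval. The second inequality then bounds $F$, and hence $\chi$.

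Finally, the energy density $\bar\rho=\dot\sigma^2/2+\bar V$ obeys

$$
\dot{\bar\rho}=-3\bar H\dot\sigma^2,\qquad \bar H=\sqrt{\bar\rho/3}.
\tag{13}
$$

Once $\bar\rho<\bar V_0$, the fields and their velocities stay in a compact set, and $\bar\rho$ decreases to a limit $\rho_\infty\ge0$. As in LaSalle's invariance principle [13], the limit set of the trajectory is non-empty, is made of solutions, and has $\bar\rho=\rho_\infty$. If $\rho_\infty>0$, eq. (13) forces $\dot\sigma=0$ on these solutions. They would then be stationary points with $\bar V>0$, which do not exist. Hence $\rho_\infty=0$. Since $\bar V$ vanishes only at $f=1$, $\chi=0$, the proof is complete.

We now compute the spectrum, assuming as in [1,4] that the Higgs starts in the false vacuum. We take $\xi\gg1$ and define $y\equiv f/F$ and $F\equiv F_0e^{2s}$. Then $t=s+\frac12\ln(1-y)$ and $\bar V=\lambda(1-y)^2/(4\xi^2)$, where we drop $U$, which is negligible at this stage. We work to first order in

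$$
\delta\equiv(1+\lambda_0/b)\,y\ll1 .
$$

Since $d\chi=(2F\,ds-f'd\phi)/(2\xi\chi)$ and $f'^2\ll F$, the term $d\chi^2/F$ in eq. (2) is a relative correction of order $1/\xi$. We are left with

$$
d\sigma^2\simeq6\,ds^2+\frac{d\phi^2}{F},\qquad \ln\frac{\bar V}{\bar V_0}\simeq\frac b{\lambda_0}\left(s-\frac y2\right)^2-2y .
\tag{14}
$$

The field $s$ has squared mass $(b/\lambda_0)\bar H^2$, and its minimum is at $s_0=(1/2-2\lambda_0/b)\,y$. It follows this minimum if it is heavy and lags behind it if it is light. In both cases $|s|={\cal O}(\delta)$, so that $F\simeq F_0$ and $\bar V\simeq\bar V_0$. Its de Sitter fluctuations have variance at most of order $\lambda_0\bar V_0/(48\pi^2b)$. This is below $10^{-14}$ in our examples, so they cannot carry the Higgs over the barrier.

The slow-roll equation for $\phi$ is

$$
\frac{d\phi}{d\ln\bar a}=-F\,\partial_\phi\ln\bar V=f'\left(2+\frac{b\,t}{\lambda_0}\right)=2f'\,[1+{\cal O}(y)] .
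\tag{15}
$$

On this solution $\bar\rho\simeq\bar V_0\,[1-2y+2y/(3\omega)]$. During slow roll $\omega\gg1$, so $\bar\rho<\bar V_0$ and the statement proved above applies.

The canonical field $\phi/\sqrt{F_0}$ fluctuates by $\bar H/2\pi$. The $\delta N$ formalism [14] then gives the curvature perturbation $\delta\phi/(2f')$, up to a sign, and

$$
P_S=\frac{F_0\bar V_0}{48\pi^2f'^2},\qquad r=\frac{32f'^2}{F_0},\qquad n_S=1-4f'' .
\tag{16}
$$

The fluctuation $\delta s=\bar H/(2\pi\sqrt6)$ adds a relative contribution $(\partial N/\partial s)^2\,r/48$ to $P_S$. By eq. (15), the slow-roll stage contributes at most of order one to $\partial N/\partial s$. For $\lambda_0\lesssim3b$, $\delta s$ decays before Inflation ends. For larger $\lambda_0$ it survives, and we assume that reheating is not anomalously sensitive to it, that is $|\partial N/\partial s|\ll\sqrt{48/r}$. The right-hand side exceeds $10^3$ in the cases of interest.

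From eqs. (4) and (5), $F_0^2\bar V_0=\lambda_0\chi_*^4/4=12\pi^2e\,A_S\,r_i\,\lambda_0/b$. Imposing $P_S=A_S$ in eq. (16), we find

$$
\boxed{\;r=\frac{128}{e}\,\frac{b}{\lambda_0}\left(\frac f\omega\right)^2\frac1{r_i},\qquad
\xi\chi_*^2=\frac e4\,\frac{\lambda_0}{b}\,\frac{\omega}{f}\;r_i\;}
\tag{17}
$$

with $f$ and $\omega$ evaluated at horizon exit. This replaces the relation $r=r_i$ on which the bound $m_H\lesssim124$ GeV was based. For given $\omega(f)$ and $\lambda_0$, a heavier Higgs has a larger $r_i$ and therefore gives *fewer* gravity waves.

As an explicit model we take a decreasing Brans-Dicke parameter, as in hyperextended inflation [15]:

$$
\omega=\omega_0\,f^{-q},\qquad 1<q\le4 .
\tag{18}
$$

Eq. (15) gives $df/d\ln\bar a=2f/\omega$, and so $d\omega/d\ln\bar a=-2q$. Using $f''=(1+q)/(2\omega)$, we obtain, $\bar N$ efolds before the end of slow roll,

$$
\omega=2q\bar N,\qquad f=\left(\frac{\omega_0}{2q\bar N}\right)^{1/q},\qquad n_S=1-\frac{1+1/q}{\bar N}.
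\tag{19}
$$

Higher orders in slow roll change $n_S$ by about $10^{-3}$ or less. This tilt is the known one for a plateau approached as an inverse power of the field [16].

By eq. (17), $y=4bf^2/(e\lambda_0r_i\omega)$. For any $r_i$ and any $\lambda_0>b/16$, both $\delta$ and $r$ can therefore be made small by lowering $\omega_0$, with $\xi$ fixed by the amplitude. **Gravity waves place no upper bound on $m_H$.**

For $q=3$ and $\bar N=48$ we have $n_S=0.972$, within $1.3\sigma$ of both determinations quoted above. The choice $\omega_0=288$ gives $f=1$ at horizon exit, as in [4]. With $\lambda_0=b/4$ we then find

$$
\xi\simeq440,\qquad r\simeq2.1\times10^{-4},\qquad \delta\simeq2\times10^{-3}.
\tag{20}
$$

At the same $\xi$, the shallow minimum of eq. (8) has an $r$ that is 200 times larger.

It remains to exhibit a potential $U$ and to check the value of $\bar N$. Let $\Phi=\int_1^f\sqrt{\omega+3/2}\;df/f$ be the canonical field at $\chi=0$. With $k=\sqrt{2/3}$, we take

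$$
U=\kappa\left(f\,e^{k\Phi}-1\right)^2 ,
\tag{21}
$$

which reduces to $\kappa(f^2-1)^2$ for $\omega_0\to0$. Defining $u(f)\equiv\sqrt{1+2\omega/3}\ge1$, we have $U_f=2\kappa(fe^{k\Phi}-1)\,e^{k\Phi}(1+u)$, so (b) holds.

For $f>1$ we also have $U_f/f<2\kappa e^{2k\Phi}(1+u)$. This bound increases with $f$, since its logarithmic derivative is at least $2-q/2$. From now on we take $\lambda_0\ge b/4$, so that we can use $p_0=2$ and $x_0=1/2$. As $\omega(F_0)\ll1$, condition (c) is satisfied for $\kappa E^2\lesssim\bar V_0/32$, where

$$
E\equiv e^{k\Phi(F_0)}\simeq F_0\exp\left[\frac2q\left(u_0-1-\ln\frac{1+u_0}{2}\right)\right],\qquad u_0\equiv u(1).
\tag{22}
$$

We choose $\kappa E^2=\bar V_0/100$.

The proof above fixes the final state but not the time taken to reach it, which we now estimate. Slow roll ends at $\omega_e\simeq1+q$, when $f=f_e$ is still much smaller than $F_0$. For $q>1$, $f$ diverges after a further displacement $\Delta\phi=2\sqrt{\omega_ef_e}/(q-1)$. The fields then slide at nearly constant $F$ along the curve $\xi\chi^2=F-f$, on which the potential $V(\chi)/F^2$ falls monotonically to zero.

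The length of this curve is less than $(\Delta\phi+\chi_*)/\sqrt{F_0}$. This is about $0.2$ for eq. (20), and smaller in our other examples, so the Higgs reaches the origin in about one efold. In crossing it the Higgs loses a fraction of its energy equal to a few times $\xi^{-1/2}$. This is much larger than $2f_e/F_0$, so it cannot climb back to the slow-roll region. Its rapid oscillations have $w\simeq(p-2)/(p+2)\ge0$ [17] and turn into radiation, while $f$ freezes at a value of order $F_0$.

When the radiation density has dropped to about $\kappa E^2$, the field $\Phi$ rolls back on the potential $\kappa(e^{k\Phi}-1/f)^2$. By eq. (12), the Higgs value induced by the curvature changes this potential by at most about one percent. For $f>1$ the slow-roll parameter is $\epsilon>2k^2=4/3$, so there is no second slow-roll stage, and the expansion approaches the scaling solution with $w=-1/9$.

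Hubble friction limits the overshoot to $|\Phi|\lesssim1$, after which $\Phi$ oscillates about $f=1$. It couples to each of the four real Higgs components through $(1+6\xi)m^2\Phi\chi^2/(4\sqrt{\omega_0+3/2})$. Its mass and width are

$$
m^2=\frac{4\kappa}{3}\left(1+\frac1{u_0}\right)^2,\qquad \Gamma=\frac{(1+6\xi)^2\,m^3}{16\pi\,(3+2\omega_0)} .
\tag{23}
$$

For $\omega_0=0$ this is the usual scalaron width [18]. The decay reheats the Universe to $T_{\rm rh}\simeq0.54\sqrt\Gamma$, and the large mass removes fifth-force constraints.

In the standard counting of efolds [19], a stage with constant $w$ adds $\frac{1-3w}{12(1+w)}\ln(\rho_{\rm final}/\rho_{\rm initial})$ to $\bar N$. For the pivot scale $0.05\ {\rm Mpc}^{-1}$ this gives

$$
\bar N\simeq61.1+\frac14\ln\bar V_0-\frac14\ln E+\frac1{12}\ln\frac{3\Gamma^2}{\kappa}.
\tag{24}
$$

Efficient preheating would reduce or remove the last term. The table lists three examples. Across the quoted ranges of $\bar N$, $n_S$ lies between $0.968$ and $0.974$, and reheating always occurs well before nucleosynthesis.

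| $\lambda_0/b$ | $\omega_0$ | $\xi$ | $r$ | $m$ (GeV) | $T_{\rm rh}$ (GeV) | $\bar N$ |
|---|---|---|---|---|---|---|
| $1/4$ | $288$ | $440$ | $2.1\times10^{-4}$ | $1\times10^{6}$ | $5$ | 43–51 |
| $1/4$ | $1$ | $2.9\times10^{3}$ | $4.7\times10^{-6}$ | $5\times10^{7}$ | $1\times10^{5}$ | 46–52 |
| $100$ | $1$ | $1.2\times10^{6}$ | $1.2\times10^{-8}$ | $6\times10^{3}$ | $70$ | 42–49 |

*Table: Eqs. (17)–(24) evaluated for $q=3$ and $r_i=11$, with $\xi$ and $r$ computed at $\bar N=48$. The ranges in the last column are eq. (24) with and without its last term.*

We can translate these values of $\lambda_0$ using $d\lambda_0/dm_t\simeq-0.0066\ {\rm GeV}^{-1}$ [20]. The condition $\lambda_0>b/16$ differs from absolute vacuum stability by only $0.2$ MeV in $m_t$. The exit mechanism and eq. (17) thus apply in essentially the whole stability region. The examples in the table extend from about $1$ MeV to $0.3$ GeV below its boundary, with $\xi$ growing in proportion to $\lambda_0$.

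Some limitations remain. First, eq. (6) shows that the SM running produces a false vacuum of positive energy only if $\lambda_0>0$. This requires $m_t<171.08\pm0.37\pm0.12\pm0.32$ GeV [6]. Stability is disfavored at about $2\sigma$ by the pole mass extracted from cross sections, and more strongly if the Monte Carlo mass is identified with the pole mass [21]. We do not remove this requirement, although our proof applies to any extension of the SM whose potential satisfies (a).

Second, as in [4], we treat the gravitational sector at tree level with constant $\xi$, so the usual caveats about large $\xi$ apply. The functions $\omega$ and $U$ are chosen, not derived. It is also essential that the SM loops are computed in the Jordan frame. If $\lambda$ depended on $\chi/\sqrt F$ instead, neither the suppression found in [4] nor our mechanism would operate.

In conclusion, the bound $m_H\lesssim124$ GeV follows from requiring a shallow minimum, and this requirement is not needed when the Higgs is non-minimally coupled in a scalar-tensor theory. The false vacuum can be deep while the observed scales leave the horizon, and it disappears classically as the Planck mass grows. For the measured Higgs mass and a stable SM vacuum, we have given a model with a proven exit whose $n_S$ and $r$ agree with present data. The decisive test of the scenario is now the top mass.
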